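\documentclass{amsart}
\numberwithin{equation}{section}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\pa}{\partial}
\newcommand{\bp}{\overline{\partial}}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\ddb}{\sqrt{-1}\partial\overline{\partial}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\diver}{\operatorname{div}}

\title{K\"ahler forms under $C^0$-small deformations of Fano manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Futaki, Sun and Zhang showed that an anticanonical K\"ahler form on a Fano manifold stays K\"ahler along the germ of the Kuranishi family. We replace this germ by a $C^0$-ball of universal size. In dimension $m$, every complex structure whose Beltrami differential has sup norm at most $1/(2m)$ is Fano, and the original form is K\"ahler for it after an isotopy. In the Kuranishi gauge the radius is $1$ and no isotopy is needed. We also show that the Kodaira-Spencer stability theorem holds for all compact K\"ahler manifolds on a $C^0$-ball whose radius depends only on $m$. This comes from a pinched version of the Streets-Tian conjecture.
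\end{abstract}

\maketitle

\section{Introduction}

Kodaira and Spencer \cite{KS} proved that small deformations of a compact K\"ahler manifold are K\"ahler. In their theorem smallness involves derivatives of the complex structure, and the admissible size depends on the geometry of the central fiber. In moduli problems one would like to keep the given K\"ahler form as well. For K\"ahler-Einstein metrics this was achieved by Sun \cite{Sun} and Cao-Sun-Yau-Zhang \cite{CSYZ}. For arbitrary anticanonical K\"ahler forms on Fano manifolds it is a theorem of Futaki-Sun-Zhang \cite{FSZ}; see \cite{F1}, \cite{F2} for applications. All these results concern a sufficiently small neighborhood of the origin in the Kuranishi family.

Our aim is to prove such statements on a neighborhood of universal size. Let $(M,\omega)$ be a compact connected K\"ahler manifold of dimension $m\ge2$. For a smooth $\varphi\in A^{0,1}(T'M)$ let $r_1\ge\dots\ge r_m$ be the pointwise singular values of $\varphi:T''M\to T'M$, and put
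$$|\varphi|^2=r_1^2+\dots+r_m^2,\qquad \|\varphi\|_\infty=\sup_M r_1 .$$
If $\|\varphi\|_\infty<1$ and
\begin{equation}\label{MC}
\bp\varphi=\tfrac12[\varphi,\varphi],
\end{equation}
then the vector fields $T_{\bar j}=\pa_{\bar j}-\varphi^i{}_{\bar j}\pa_i$ span the $(0,1)$-tangent bundle of a complex structure $J_\varphi$. We write $M_\varphi=(M,J_\varphi)$.

Suppose that $M$ is Fano and $\Ric-\omega=\ddb f$. Let $\bp_f^*$ be the adjoint of $\bp$ for the volume form $e^f\omega^m$, and let $\varphi(t)$ be Kuranishi's power series solution of \eqref{MC} in the gauge $\bp^*_f\varphi=0$. Theorems 1.4 and 1.5 of \cite{FSZ} say that, for small $t$, $\omega$ is a K\"ahler form on $M_{\varphi(t)}$ with Ricci potential $f+\log\det(1-\varphi(t)\overline{\varphi(t)})$. Our first result needs no gauge condition, no family and no bound on derivatives.

\begin{theorem}\label{ThmA}
Let $(M,\omega)$ be a compact K\"ahler manifold of dimension $m$, and let $\varphi$ be any smooth solution of \eqref{MC}.\\
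(1) Suppose that $M$ is Fano, $\omega\in2\pi c_1(M)$ and $\|\varphi\|_\infty\le\frac1{2m}$. Then $M_\varphi$ is Fano, and there is a diffeomorphism $F$ isotopic to the identity such that $\omega$ is a K\"ahler form for $F^*J_\varphi$.\\
(2) More generally, such an $F$ exists if $\|\varphi\|_\infty\le\frac1{2m}$ and $[\omega]$ contains a closed real form of type $(1,1)$ for $J_\varphi$.\\
(3) There is $\varepsilon_m>0$, depending only on $m$, such that if $\|\varphi\|_\infty\le\varepsilon_m$ then $M_\varphi$ is K\"ahler and the $(1,1)$-component of $[\omega]$ is a K\"ahler class. If moreover $h^{2,0}(M)=0$, then $F$ as in (1) exists.
\end{theorem}

The last assertion applies to every K\"ahler form on a Fano manifold, in any class. Some diffeomorphism is unavoidable here, because the hypothesis allows us to pull back the original complex structure by any $C^1$-small diffeomorphism. In the Kuranishi gauge none is needed, and the radius does not depend on $m$.

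\begin{theorem}\label{ThmB}
Suppose that $\Ric-\lambda\omega=\ddb f$ with $\lambda=1$ or $\lambda=-1$. Let $\varphi$ be any smooth solution of \eqref{MC} with $\bp_f^*\varphi=0$. If $|\varphi|<1$ on $M$, or merely $r_1^2+\dots+r_{m-1}^2<1$ on $M$, then $\omega$ is a K\"ahler form on $M_\varphi$ and
\begin{equation}\label{Ricci}
\Ric(M_\varphi,\omega)=\lambda\omega+\ii\,\pa_\varphi\bp_\varphi\big(f+\log\det(1-\varphi\overline\varphi)\big).
\end{equation}
\end{theorem}

This contains the two theorems of \cite{FSZ} quoted above. The solution $\varphi$ need not be a value of a power series, nor be joined to $0$ by a path of solutions. For $m=2$ the hypothesis is $\|\varphi\|_\infty<1$, which is also necessary for $\omega$ to be K\"ahler on $M_\varphi$. For $\lambda=-1$ the constant $1$ is optimal in every dimension (Remark \ref{sharp}).

Theorem \ref{ThmA} follows from a statement in which no K\"ahler structure is given at all. Let $X$ be a compact connected complex manifold. A closed real $2$-form
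$$\omega=h+\sigma+\overline\sigma,\qquad h\in A^{1,1}(X),\quad\sigma\in A^{2,0}(X),$$
is called \emph{taming} if $h>0$. We put
$$a(\omega)=\sup\{|\sigma(v,w)|\ :\ v,w\in T'_xX,\ |v|_h=|w|_h=1,\ x\in X\},$$
where $|v|_h^2=-\ii\,h(v,\overline v)$, and
$$S_m(a)=\sum_{k\ge1}\binom m{2k}\Big(\frac{a^2}{1+a^2}\Big)^k .$$

\begin{theorem}\label{ThmC}
Let $\omega$ be a taming form on a compact complex manifold $X$ of dimension $m$.\\
(1) If $[\omega]$ contains a closed real $(1,1)$-form and $S_m(a(\omega))<1$, then $[\omega]$ contains a K\"ahler form. The inequality holds, for example, when $a(\omega)\le1/m$.\\
(2) There is $c_m>0$, depending only on $m$, such that if $a(\omega)<c_m$ then $X$ is K\"ahler and the $(1,1)$-component of $[\omega]$ is a K\"ahler class.
\end{theorem}

\begin{remark}
The Streets-Tian conjecture \cite{ST} predicts that $X$ is K\"ahler whenever it has a taming form. This is known for surfaces \cite{LZ}, \cite{ST}. For $m\ge3$ it is known for special classes of manifolds, see \cite{CC} and the references there. Theorem \ref{ThmC} proves it for arbitrary $X$ under a pointwise pinching condition. We do not settle the full conjecture, and we do not claim that $1/(2m)$ is optimal.

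The closest statement to Theorem \ref{ThmA} (3) that we know is the large-scale stability theorem of Liu-Shen \cite{LS}. It concerns the fibers of a given analytic family over a connected region containing a K\"ahler fiber. There the Beltrami differential is measured in a fixed coordinate cover, and the bound depends on the Hodge numbers. We need no family, our bound depends only on the dimension, and our proof does not use \cite{LS}.
\end{remark}

The sections are arranged as follows. Section 2 contains pointwise inequalities for taming forms. In section 3 we show that the class of a pinched taming form has a Hodge decomposition, and in section 4 we bound Monge-Amp\`ere volumes from below. These are the two new estimates behind Theorem \ref{ThmC}. In section 5 we combine them with the methods of Chiose \cite{Ch}, Popovici \cite{Po} and Demailly-P\u aun \cite{DP} to prove Theorems \ref{ThmC} and \ref{ThmA}. Section 6 deduces Theorem \ref{ThmB} from the Bochner-Kodaira formula.

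\section{Taming forms and Beltrami differentials}

In sections 2--5, $\omega=h+\sigma+\overline\sigma$ is a taming form and $a=a(\omega)$. Pointwise norms are taken with respect to $h$, and $\|\cdot\|$ is the $L^2$-norm for the volume form $h^m$. The letter $C$, and the constants implicit in $O(\cdot)$, \emph{depend only on $m$}. For $a\le1$ we have $\omega^k=h^k+O(a)$.

We use the following standard fact. If $\zeta$ is a $(2k,0)$-form, then the product of $\zeta\wedge\overline\zeta$ with $m-2k$ semipositive $(1,1)$-forms is nonnegative. For taming forms on threefolds this positivity underlies the generalized volume of Dinew-Popovici \cite{DiP}.

\begin{lemma}\label{point}
Let $\chi$ be a semipositive $(1,1)$-form, $0\le s\le1$ and $\tilde\chi=\chi+s(\sigma+\overline\sigma)$. Put $\kappa=a^2/(1+a^2)$. Then
\begin{align}
\chi^{m-1}\wedge h&\le\tilde\chi^{m-1}\wedge\omega,\label{p1}\\
\tilde\chi^m&\le\chi^m+\sum_{k\ge1}\binom m{2k}\kappa^k\,\tilde\chi^{m-2k}\wedge\omega^{2k}.\label{p2}
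\end{align}
\end{lemma}

\begin{proof}
By type, $\tilde\chi^j\wedge\omega^{m-j}$ is a combination, with nonnegative coefficients, of the nonnegative forms $\chi^p\wedge h^q\wedge\sigma^k\wedge\overline\sigma^k$. Discarding terms gives
\begin{equation}\label{p3}
\tilde\chi^j\wedge\omega^{m-j}\ge\chi^j\wedge\omega^{m-j}\ge\chi^j\wedge h^{m-j},
\end{equation}
which contains \eqref{p1}.

Let $W\subset T_xX$ be a complex subspace of dimension $2k$. In a suitable unitary coframe of $W$ we have $\sigma|_W=\sum_{j=1}^kb_j\,e^{2j-1}\wedge e^{2j}$ with $0\le b_j\le a$. Hence on $W$
$$\binom{2k}k\sigma^k\wedge\overline\sigma^k=\prod_jb_j^2\ h^{2k}\le\kappa^k\prod_j(1+b_j^2)\ h^{2k}=\kappa^k\omega^{2k}.$$
Diagonalize $\chi$. Then $\chi^{m-2k}$ is a nonnegative combination of products of $m-2k$ forms $\ii\,e\wedge\overline e$, and multiplying by such a product amounts to restricting to a subspace $W$. Therefore
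$$\binom{2k}k\chi^{m-2k}\wedge\sigma^k\wedge\overline\sigma^k\le\kappa^k\chi^{m-2k}\wedge\omega^{2k}.$$
Insert this and \eqref{p3} into
$$\tilde\chi^m=\sum_{k\ge0}\binom m{2k}\binom{2k}ks^{2k}\,\chi^{m-2k}\wedge\sigma^k\wedge\overline\sigma^k$$
to obtain \eqref{p2}.
\end{proof}

Now let $\omega=\ii\,g_{i\bar j}dz^i\wedge d\overline z^j$ be a K\"ahler form on $M$, and put $\varphi_{\bar j\bar k}=g_{i\bar j}\varphi^i{}_{\bar k}$.

\begin{lemma}\label{belt}
Let $\varphi$ satisfy \eqref{MC} and $r=\|\varphi\|_\infty<1$. Then $\omega$ is a taming form on $M_\varphi$ with $a(\omega)\le2r/(1-r^2)$. It is a K\"ahler form on $M_\varphi$ if and only if $\varphi_{\bar j\bar k}=\varphi_{\bar k\bar j}$.
\end{lemma}

\begin{proof}
The $(0,1)$-vectors of $M_\varphi$ are $V=v-\varphi(v)$ with $v\in T''M$. For $V$ and $W=w-\varphi(w)$, with norms taken with respect to $g$, we have
\begin{align}
-\ii\,\omega(\overline V,V)&=|v|^2-|\varphi(v)|^2,\label{b1}\\
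\omega(V,W)&=-\ii\,(\varphi_{\bar j\bar k}-\varphi_{\bar k\bar j})\,w^{\bar j}v^{\bar k}.\nonumber
\end{align}
The first expression is at least $(1-r^2)|v|^2$, and the second has modulus at most $2r|v||w|$. Both assertions follow.
\end{proof}

\section{Hodge decomposition of a pinched taming class}

The $\pa\bp$-lemma is not available on $X$. The next proposition supplies the one instance of it that we need. All integrations by parts are performed against powers of the closed form $\omega$, so no derivative of $h$ enters the estimates.

\begin{proposition}\label{hodge}
If $a$ is smaller than a positive constant depending only on $m$, then there are a closed real $(1,1)$-form $\theta$ and a closed $(2,0)$-form $\rho$ such that $[\omega]=[\theta+\rho+\overline\rho]$.
\end{proposition}

\begin{proof}
We look for $\gamma\in A^{0,1}(X)$ such that $\beta=\overline\sigma-\bp\gamma$ is closed. Then we can take $\rho=\overline\beta$ and
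$$\theta=\omega-\rho-\overline\rho-d(\gamma+\overline\gamma)=h-\pa\gamma-\bp\overline\gamma .$$

\emph{Step 1: a coercive form.} For $\gamma,\xi\in A^{0,1}(X)$ put $D\gamma=d\gamma\wedge\omega^{m-1}/\omega^m$ and
$$B(\gamma,\xi)=\int_X\bp\gamma\wedge d\overline\xi\wedge\omega^{m-2}+\int_XD\gamma\ \overline{D\xi}\ \omega^m .$$
Recall that $m(m-1)\,\nu\wedge\overline\nu\wedge h^{m-2}$ equals $|\nu|^2h^m$ for a $(0,2)$-form $\nu$, and equals $(|\Lambda_h\nu|^2-|\nu|^2)h^m$ for a $(1,1)$-form $\nu$. By Stokes' theorem,
$$0=m(m-1)\int_Xd\gamma\wedge d\overline\gamma\wedge\omega^{m-2}=\|\bp\gamma\|^2-\|\pa\gamma\|^2+\|\Lambda_h\pa\gamma\|^2+O(a)\|d\gamma\|^2 .$$
Since $\Lambda_h\pa\gamma=mD\gamma+O(a)|d\gamma|$, for small $a$ we get $\|d\gamma\|^2\le C(\|\bp\gamma\|^2+\|D\gamma\|^2)$. Hence, again for small $a$,
\begin{equation}\label{coer}
\operatorname{Re}B(\gamma,\gamma)\ge\frac{\|\bp\gamma\|^2}{m(m-1)}+\|D\gamma\|^2-Ca\|d\gamma\|^2\ge C^{-1}\|d\gamma\|^2 .
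\end{equation}

The operator $d$ on $(0,1)$-forms has injective symbol, because no nonzero multiple of a real covector has type $(0,1)$. So its kernel is finite dimensional, and $\|d\gamma\|$ is equivalent to the $W^{1,2}$-norm on the $L^2$-orthogonal complement of the kernel. (The constants of this equivalence depend on $X$, but will not be used.) The Lax-Milgram theorem gives $\gamma$ with
\begin{equation}\label{LM}
B(\gamma,\xi)=\int_X\overline\sigma\wedge d\overline\xi\wedge\omega^{m-2}
\end{equation}
for all $\xi$ in this complement. Both sides vanish for closed $\xi$, so \eqref{LM} holds for all $\xi$. By \eqref{coer}, $B$ satisfies G\aa rding's inequality, and therefore $\gamma$ is smooth.

\emph{Step 2: $d\beta$ is almost primitive.} Put $q=D\gamma$ and $\eta=d\beta$. Since $d\omega=0$ implies $\bp\overline\sigma=0$, the form $\eta=\pa\beta$ has type $(1,2)$. Equation \eqref{LM} says that $\int_X(\beta-q\omega)\wedge d\overline\xi\wedge\omega^{m-2}=0$, that is,
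\begin{equation}\label{EL}
\int_X(\eta-dq\wedge\omega)\wedge\overline\xi\wedge\omega^{m-2}=0\qquad\text{for all }\xi\in A^{0,1}(X).
\end{equation}
Take $\overline\xi=\pa\overline q$. As $\int_X\eta\wedge d\overline q\wedge\omega^{m-2}=0$, we obtain
$$\int_Xdq\wedge\pa\overline q\wedge\omega^{m-1}=-\int_X\eta\wedge\bp\overline q\wedge\omega^{m-2}.$$
The form $\eta\wedge\bp\overline q$ has type $(1,3)$, so the right side is $O(a)\|\eta\|\,\|dq\|$. The modulus of the left side is at least $\frac1m\|\bp q\|^2-Ca\|dq\|^2$. Moreover $\int_Xdq\wedge d\overline q\wedge\omega^{m-1}=0$ gives $\|\pa q\|^2=\|\bp q\|^2+O(a)\|dq\|^2$. For small $a$ it follows that
$$\|dq\|\le Ca\|\eta\| .$$
By \eqref{EL}, the $(m-1,m)$-component of $(\eta-dq\wedge\omega)\wedge\omega^{m-2}$ vanishes. Hence $|\eta\wedge h^{m-2}|\le C(|dq|+a|\eta|)$ pointwise, and
\begin{equation}\label{prim}
\|\eta\wedge h^{m-2}\|\le Ca\|\eta\| .
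\end{equation}

\emph{Step 3: $d\beta$ vanishes.} If $m=2$, then \eqref{prim} gives $\eta=0$ for small $a$. Let $m\ge3$, and let $\eta_0$ be the $h$-primitive part of $\eta$. By \eqref{prim}, $\|\eta-\eta_0\|\le Ca\|\eta\|$. By the pointwise Hodge-Riemann relations, $\eta_0\wedge\overline{\eta_0}\wedge h^{m-3}=b_m|\eta_0|^2h^m$ for a nonzero constant $b_m$ depending only on $m$. Since $\eta$ is exact,
$$0=\int_X\eta\wedge\overline\eta\wedge\omega^{m-3}=\big(b_m+O(a)\big)\|\eta\|^2 .$$
Thus $\eta=0$ for small $a$, and the proposition is proved.
\end{proof}

\section{Lower bound for Monge-Amp\`ere volumes}

Let $\theta$ be a closed real $(1,1)$-form and $\rho$ a closed $(2,0)$-form with
\begin{equation}\label{dec}
[\omega]=[\theta+\rho+\overline\rho].
\end{equation}
Put $V=\int_X\omega^m$ and $V_j=\int_X\theta^j\wedge\omega^{m-j}$. If $\rho=0$ then $V_j=V$ for all $j$. In general $\rho$ need not be pointwise small, but the numbers $V_j$ are still close to $V$.

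\begin{lemma}\label{inter}
If $a$ is smaller than a positive constant depending only on $m$, then $|V_j-V|\le Ca^2V$ for $0\le j\le m$.
\end{lemma}

\begin{proof}
For $p+q\le m$ put
$$N_{p,q}=\int_X\rho^p\wedge\overline\rho^q\wedge\omega^{m-p-q}.$$
Put also $I_p=\|\rho^p\|^2$ and $I=\sum_{1\le p\le m/2}I_p$. Note that $I_0=\int_Xh^m\le V$, and that $\rho^p=0$ for $2p>m$. If $p\ne q$, every term of $\omega^{m-p-q}$ contributing to $N_{p,q}$ contains $\sigma$ or $\overline\sigma$. If $p=q$, every contributing term is nonnegative, and one of them is $\rho^p\wedge\overline\rho^p\wedge h^{m-2p}$. Hence
\begin{equation}\label{N}
|N_{p,q}|\le Ca\sqrt{I_pI_q}\quad(p\ne q),\qquad C^{-1}I_p\le N_{p,p}\le CI_p .
\end{equation}
The form $\theta^{m-1}\wedge\overline\rho$ vanishes by type. By \eqref{dec},
$$0=\int_X(\omega-\rho-\overline\rho)^{m-1}\wedge\overline\rho=\sum_{p+q\le m-1}\frac{(-1)^{p+q}(m-1)!}{p!\,q!\,(m-1-p-q)!}\,N_{p,q+1}.$$
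Each $N_{p,p}$ with $1\le p\le m/2$ occurs in this sum, always with a negative coefficient. So \eqref{N} gives $I\le Ca(I+\sqrt{IV})$, and therefore $I\le Ca^2V$ for small $a$. Using \eqref{N} again, $|N_{p,q}|\le Ca^2V$ for all $(p,q)\ne(0,0)$. It remains to expand $V_j=\int_X(\omega-\rho-\overline\rho)^j\wedge\omega^{m-j}$.
\end{proof}

Fix $c_m>0$, nonincreasing in $m$, so small that for $a<c_m$ both Proposition \ref{hodge} and Lemma \ref{inter} apply and, in addition,
$$|V_j-V|\le\tfrac14V\quad(0\le j\le m),\qquad S_m(a)\le\tfrac14 .$$
From now on we assume \eqref{dec} together with one of the conditions
\begin{equation}\label{hyp}
\text{(i)}\ \ \rho=0\ \text{ and }\ S_m(a)<1;\qquad\qquad\text{(ii)}\ \ a<c_m .
\end{equation}
We join $h$ to $\theta$ by the real $(1,1)$-forms
$$\theta_s=(1-s)\theta+sh,\qquad0\le s\le1,$$
which in general are not closed.

\begin{proposition}\label{vol}
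There is $\delta>0$ such that, for all $s\in[0,1]$ and all $u\in C^\infty(X,\mathbf R)$ with $\chi=\theta_s+\ddb u>0$,
$$\int_X\chi^m\ge m\delta\int_X\chi^{m-1}\wedge h .$$
\end{proposition}

\begin{proof}
The form
$$\tilde\chi=\chi+s(\sigma+\overline\sigma)=(1-s)\theta+s\omega+\ddb u$$
is closed. Thus $\int_X\tilde\chi^j\wedge\omega^{m-j}$ is a convex combination of $V_0,\dots,V_j$. It lies between $(1-\epsilon)V$ and $(1+\epsilon)V$, where $\epsilon=0$ in case (i) and $\epsilon=1/4$ in case (ii). Integrating \eqref{p2} and \eqref{p1}, we get
$$\int_X\chi^m\ge\big(1-\epsilon-(1+\epsilon)S_m(a)\big)V,\qquad\int_X\chi^{m-1}\wedge h\le(1+\epsilon)V .$$
In both cases the lower bound is positive and independent of $s$ and $u$.
\end{proof}

\section{K\"ahler forms of nearby complex structures}

We use three known results on a compact connected complex manifold $X$ with a Hermitian form $h$. Here $\alpha$ is a smooth real $(1,1)$-form, not necessarily closed.

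\begin{enumerate}
\item[(a)] (Tosatti-Weinkove \cite{TW}) If $\alpha>0$ and $\mu$ is a smooth positive volume form, there are a smooth function $u$ and a constant $c>0$ with $\alpha+\ddb u>0$ and $(\alpha+\ddb u)^m=c\mu$.
\item[(b)] (Lamari \cite[Lemme 3.3]{La}) Suppose that $\int_X\alpha\wedge G\ge0$ for every strictly positive $(m-1,m-1)$-form $G$ with $\pa\bp G=0$. Then $\alpha+\ddb v\ge0$ for some quasi-plurisubharmonic function $v$.
\item[(c)] (Demailly \cite{De}, see \cite[Theorem 3.2]{DP}) If $\alpha+\ddb v\ge0$ as in (b) and $\epsilon>0$, there are a proper analytic subset $Z$ and a smooth function $v'$ on $X\setminus Z$, tending to $-\infty$ at $Z$, with $\alpha+\ddb v'\ge-\epsilon h$ on $X\setminus Z$.
\end{enumerate}

The passage from volume bounds to positive currents in the next lemma is due to Chiose \cite{Ch} and Popovici \cite{Po}. See also Guedj-Lu \cite{GL} for forms that are not closed.

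\begin{lemma}\label{current}
Let $\delta$ be as in Proposition \ref{vol}. Suppose that $\theta_s+\ddb u>0$ for some smooth $u$. Then there are a proper analytic subset $Z$ and a smooth function $v$ on $X\setminus Z$, tending to $-\infty$ at $Z$, with $\theta_s+\ddb v\ge\frac\delta2h$ on $X\setminus Z$.
\end{lemma}

\begin{proof}
Let $G$ be as in (b). By (a) we may choose $u$ so that $\chi=\theta_s+\ddb u>0$ satisfies $\chi^m=c\,h\wedge G$. Regard top degree forms as functions by dividing by $h^m$. Diagonalizing $\chi$ and $h$ simultaneously, we find
$$(\chi\wedge G)(\chi^{m-1}\wedge h)\ge\frac1m\,\chi^m\,(h\wedge G)=\frac cm(h\wedge G)^2 .$$
By the Cauchy-Schwarz inequality,
$$\int_X\chi\wedge G\int_X\chi^{m-1}\wedge h\ge\frac cm\Big(\int_Xh\wedge G\Big)^2=\frac1m\int_X\chi^m\int_Xh\wedge G .$$
Since $\int_X\chi\wedge G=\int_X\theta_s\wedge G$, Proposition \ref{vol} yields $\int_X(\theta_s-\delta h)\wedge G\ge0$. Now apply (b) and (c) to $\alpha=\theta_s-\delta h$.
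\end{proof}

We say that $\alpha$ is \emph{positive along} an analytic subset $Y\subset X$ if there is $w\in C^\infty(X,\mathbf R)$ such that $\alpha+\ddb w$ is positive definite on $T'_xX$ for every $x\in Y$. The following gluing argument is that of \cite[Proposition 3.3]{DP}; compare also \cite{Da}. We include it because $\alpha$ is not closed.

\begin{lemma}\label{glue}
Let $Z\subset Y$ be analytic subsets of $X$ such that $Y\setminus Z$ is smooth, and let $\alpha$ be positive along $Z$. Suppose that there is a smooth function $v$ on $Y\setminus Z$, tending to $-\infty$ at $Z$, with $\alpha|_{Y\setminus Z}+\ddb v>0$. Then $\alpha$ is positive along $Y$.
\end{lemma}

\begin{proof}
Choose $w$ with $\alpha+\ddb w>0$ on an open neighborhood $U$ of $Z$. After subtracting a constant from $w$, we have $v>w+2$ on the compact set $Y\setminus U$. Let $u$ be a regularized maximum of $v$ and $w$ on $Y\setminus Z$, equal to $\max(v,w)$ where $|v-w|\ge1$. Then $u=v$ near $Y\setminus U$ and $u=w$ near $Z$. The regularized maximum is convex and nondecreasing, and its two partial derivatives add up to $1$. Hence $\alpha|_{Y\setminus Z}+\ddb u>0$. As $u-w$ has compact support in $Y\setminus Z$, we can extend $u$ to a smooth function on $X$ equal to $w$ near $Z$.

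Let $\psi=\sum_{\nu,k}\tau_\nu^2|f_{\nu k}|^2$, where $\{\tau_\nu\}$ is a finite partition of unity and the $f_{\nu k}$ generate the ideal of $Y$ near the support of $\tau_\nu$. At points of $Y$ we have $\ddb\psi\ge0$, and at $x\in Y\setminus Z$ its kernel is $T'_xY$. So, on the compact unit sphere bundle of $T'X|_Y$, the form $\alpha+\ddb u$ is positive wherever $\ddb\psi$ vanishes. Therefore $\alpha+\ddb(u+A\psi)$ is positive on this bundle for large $A$.
\end{proof}

\begin{proposition}\label{main}
Assume \eqref{dec} and \eqref{hyp}. Then $\theta+\ddb u$ is a K\"ahler form for some smooth function $u$.
\end{proposition}

\begin{proof}
We use induction on $m$. For $m=1$ we have $\sigma=\rho=0$ and $[\theta]=[h]$, so the claim is clear. Let $m\ge2$.

\emph{Step 1: $\theta$ is positive along every proper analytic subset $Y$.} We use a second induction on $p=\dim Y$, the case $p=0$ being obvious. Let $1\le p<m$. Let $Z$ be the union of the singular locus of $Y$ and its components of dimension less than $p$. Then $\theta$ is positive along $Z$.

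By resolution of singularities \cite{BM}, there is a composition $\pi:\hat X\to X$ of blow-ups with smooth centers over $Z$ such that $\pi^{-1}(Z)$ is a divisor and the $p$-dimensional components of $Y$ have smooth strict transforms. As usual (cf. \cite[Section 3]{DP}), there are an effective divisor $E$ with support $\pi^{-1}(Z)$, a Hermitian metric on $\mathcal O(E)$ with curvature form $\Theta$, and $\epsilon_0>0$ such that $\pi^*h-\epsilon_0\Theta>0$. Here $\Theta=-\ddb\log|s_E|^2$ outside $E$, where $s_E$ is the canonical section.

Let $\hat Y$ be one of these strict transforms. For $0<\epsilon<\epsilon_0$ consider on $\hat Y$ the closed forms
$$\omega'=\pi^*\omega-\epsilon\Theta,\qquad\theta'=\pi^*\theta-\epsilon\Theta,\qquad\rho'=\pi^*\rho .$$
They satisfy \eqref{dec}. The $(1,1)$-part of $\omega'$ is positive and is at least $(1-\epsilon/\epsilon_0)\pi^*h$, while its $(2,0)$-part is $\pi^*\sigma$. So $\omega'$ is taming and
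$$a(\omega')\le a/(1-\epsilon/\epsilon_0).$$
Since $S_p\le S_m$ and $c_p\ge c_m$, condition \eqref{hyp} holds on $\hat Y$ for small $\epsilon$. By the induction on $m$, there is a smooth $u'$ with $\theta'+\ddb u'>0$ on $\hat Y$. On $\hat Y\setminus E$ the function $v=u'+\epsilon\log|s_E|^2$ satisfies
$$\pi^*\theta+\ddb v=\theta'+\ddb u'>0,$$
and it tends to $-\infty$ at $E$. The manifold $Y\setminus Z$ is the disjoint union of the sets $\hat Y\setminus E$, so Lemma \ref{glue} shows that $\theta$ is positive along $Y$.

\emph{Step 2: decreasing $s$.} Choose $\tau>0$ with $\tau(h-\theta)\le\frac\delta4h$. Suppose that $\theta_s$ is positive along $X$, and put $s'=\max(s-\tau,0)$. Take $Z$ and $v$ from Lemma \ref{current}. On $X\setminus Z$ we have
$$\theta_{s'}+\ddb v=\theta_s+\ddb v-(s-s')(h-\theta)\ge\tfrac\delta4h .$$
By Step 1, $\theta$ is positive along $Z$, and hence so is $\theta_{s'}=(1-s')\theta+s'h$. Lemma \ref{glue} with $Y=X$ shows that $\theta_{s'}$ is positive along $X$. Now $\theta_1=h>0$, and $\tau$ does not depend on $s$. After finitely many steps we reach $\theta_0=\theta$.
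\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmC}]
Part (1) is case (i) of Proposition \ref{main}. For its last sentence, note that
\begin{equation}\label{cosh}
\frac{a^2}{1+a^2}\le\frac1{m^2}\quad\Longrightarrow\quad S_m(a)\le\sum_{k\ge1}\frac1{(2k)!}=\cosh1-1<1 .
\end{equation}
For part (2), Proposition \ref{hodge} provides \eqref{dec}, and case (ii) of Proposition \ref{main} shows that $[\theta]$ is a K\"ahler class. In particular $X$ is K\"ahler, and \eqref{dec} is the Hodge decomposition of $[\omega]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmA}]
Put $r=\|\varphi\|_\infty$. By Lemma \ref{belt}, $\omega$ is taming on $M_\varphi$ and
$$\frac{a^2}{1+a^2}\le\frac{4r^2}{(1+r^2)^2}\le4r^2 .$$

In the situation of (2), Theorem \ref{ThmC} (1) and \eqref{cosh} give a K\"ahler form $\omega_1$ on $M_\varphi$ cohomologous to $\omega$. The forms $(1-t)\omega+t\omega_1$, $0\le t\le1$, are all taming, hence symplectic. By Moser's theorem \cite{Mo} there is $F$ isotopic to the identity with $F^*\omega_1=\omega$. Then $\omega$ is K\"ahler for $F^*J_\varphi$, which proves (2).

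In the situation of (1), the almost complex structures defined by $t\varphi$, $0\le t\le1$, show that $2\pi c_1(M_\varphi)=2\pi c_1(M)=[\omega]$. This class contains the Chern-Ricci form of any Hermitian metric on $M_\varphi$, so (2) applies. The class $2\pi c_1(M_\varphi)$ then contains $\omega_1$, and $M_\varphi$ is Fano.

For (3), choose $\varepsilon_m<1$ with $2\varepsilon_m/(1-\varepsilon_m^2)<c_m$ and apply Theorem \ref{ThmC} (2). Suppose in addition that $h^{2,0}(M)=0$. By the Hodge index theorem on $M$, the form $Q(x)=\int_Mx^2\wedge\omega^{m-2}$ on $H^2(M,\mathbf R)$ has exactly one positive square. For the form $\rho$ in \eqref{dec} on $M_\varphi$ and $z\in\mathbf C$,
$$Q(z\rho+\overline{z\rho})=|z|^2\Big(\frac2{m(m-1)}+O(a)\Big)\|\rho\|^2 .$$
After decreasing $\varepsilon_m$, a nonzero $\rho$ would give a plane on which $Q$ is positive definite. Hence $\rho=0$, the class $[\omega]$ is K\"ahler on $M_\varphi$, and Moser's theorem applies as before.
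\end{proof}

\section{Bochner-Kodaira formula and the Kuranishi gauge}

Let $(M,\omega)$ be K\"ahler with $\Ric-\lambda\omega=\ddb f$ and $\lambda=\pm1$. In this section pointwise norms refer to $\omega$, and $(\cdot,\cdot)$ and $\|\cdot\|$ refer to the volume form $e^f\omega^m$. Forms are written with skew-symmetric components, and their norms are sums over increasing indices. Put $\Delta_f=\bp_f^*\bp+\bp\,\bp_f^*$. The Bochner-Kodaira formula for the trivial line bundle with metric $e^f$ (see \cite[Section 2]{FSZ}) gives, for a $(0,q)$-form $\eta$,
\begin{equation}\label{BK}
(\Delta_f\eta,\eta)=\|\nabla''\eta\|^2+q\lambda\|\eta\|^2 .
\end{equation}
In \cite{FSZ} the resulting eigenvalue bound is applied to each coefficient of a power series. We keep the nonlinear term instead and estimate it directly, in the spirit of the quasi-isometry estimates of Liu-Rao-Yang \cite{LRY}.

Define a $(0,2)$-form $\alpha$, a $(0,1)$-form $\beta=\diver_f\varphi$ and a $T'M$-valued $(0,2)$-form $P$ by
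$$\alpha_{\bar j\bar k}=\varphi_{\bar j\bar k}-\varphi_{\bar k\bar j},\qquad\beta_{\bar k}=(\nabla_i+f_i)\varphi^i{}_{\bar k},\qquad P^i{}_{\bar j\bar k}=\varphi^i{}_{\bar j}\beta_{\bar k}-\varphi^i{}_{\bar k}\beta_{\bar j}.$$
In local coordinates put $\phi=f+\log\det(g_{i\bar j})$. Then $\phi_{i\bar j}=-\lambda g_{i\bar j}$ and $\beta_{\bar k}=\pa_i\varphi^i{}_{\bar k}+\phi_i\varphi^i{}_{\bar k}$. Equation \eqref{MC} reads
\begin{equation}\label{MC2}
T_{\bar j}\varphi^i{}_{\bar k}=T_{\bar k}\varphi^i{}_{\bar j}.
\end{equation}

\begin{lemma}\label{ident}
If $\varphi$ satisfies \eqref{MC} and $\bp_f^*\varphi=0$, then
$$\beta=-\bp_f^*\alpha,\qquad\bp\beta+\lambda\alpha=\diver_fP,$$
where $(\diver_fP)_{\bar j\bar k}=(\nabla_i+f_i)P^i{}_{\bar j\bar k}$.
\end{lemma}

\begin{proof}
The gauge condition is $g^{l\bar j}(\nabla_l+f_l)\varphi_{\bar k\bar j}=0$. Hence
$$(\bp_f^*\alpha)_{\bar k}=-g^{l\bar j}(\nabla_l+f_l)(\varphi_{\bar j\bar k}-\varphi_{\bar k\bar j})=-\beta_{\bar k}.$$
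Next,
$$T_{\bar j}\beta_{\bar k}=(\pa_i+\phi_i)(T_{\bar j}\varphi^i{}_{\bar k})+\pa_i\varphi^l{}_{\bar j}\,\pa_l\varphi^i{}_{\bar k}-\phi_{il}\,\varphi^l{}_{\bar j}\varphi^i{}_{\bar k}-\lambda\varphi_{\bar j\bar k}.$$
By \eqref{MC2}, the first three terms on the right are symmetric in $j$ and $k$. Therefore
$$(\bp\beta)_{\bar j\bar k}+\lambda\alpha_{\bar j\bar k}=\varphi^i{}_{\bar j}\pa_i\beta_{\bar k}-\varphi^i{}_{\bar k}\pa_i\beta_{\bar j}.$$
The right side equals $(\diver_fP)_{\bar j\bar k}$, because the remaining terms $\beta_{\bar j}\beta_{\bar k}-\beta_{\bar k}\beta_{\bar j}$ of the divergence cancel.
\end{proof}

\begin{proposition}\label{sym}
If in addition $r_1^2+\dots+r_{m-1}^2\le1$ on $M$, then $\alpha=0$ and $\beta=0$.
\end{proposition}

\begin{proof}
The operator $\Delta_f$ preserves the space $\bp_f^*A^{0,2}(M)$, which contains $\beta$. Its eigenvalues on this space are positive. They are also at least $2\lambda$, by \eqref{BK} applied to $\bp$ of an eigenform. Thus $\Delta_f-\lambda$ is invertible on this space. Let $\xi\in\bp_f^*A^{0,2}(M)$ solve $(\Delta_f-\lambda)\xi=\beta$. By Lemma \ref{ident},
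\begin{equation}\label{k1}
\|\beta\|^2=((\Delta_f-\lambda)\beta,\xi)=(\bp\beta+\lambda\alpha,\bp\xi)=(\diver_fP,\bp\xi)\le\|P\|\,\|\nabla''\bp\xi\|,
\end{equation}
where the last step is an integration by parts. By \eqref{BK} with $q=2$,
\begin{equation}\label{k2}
\|\nabla''\bp\xi\|^2=((\Delta_f-2\lambda)\Delta_f\xi,\xi)=\|(\Delta_f-\lambda)\xi\|^2-\|\xi\|^2=\|\beta\|^2-\|\xi\|^2 .
\end{equation}
Let $\varphi^1,\dots,\varphi^m$ be the $(0,1)$-forms which are the components of $\varphi$ in a unitary frame. Pointwise,
$$|P|^2=\sum_i|\varphi^i\wedge\beta|^2=|\varphi|^2|\beta|^2-\sum_i|\langle\varphi^i,\beta\rangle|^2\le(|\varphi|^2-r_m^2)|\beta|^2\le|\beta|^2 .$$
Together with \eqref{k1} and \eqref{k2} this gives
$$\|\beta\|^4\le\|\beta\|^2(\|\beta\|^2-\|\xi\|^2).$$
So $\beta=0$ or $\xi=0$, and in either case $\beta=0$. Then $P=0$, and Lemma \ref{ident} gives $\alpha=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmB}]
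The hypothesis implies $\|\varphi\|_\infty<1$. By Proposition \ref{sym} and Lemma \ref{belt}, $\omega$ is a K\"ahler form on $M_\varphi$.

It remains to prove \eqref{Ricci}. The forms $e^i=dz^i+\varphi^i{}_{\bar j}d\overline z^j$ span the $(1,0)$-forms of $M_\varphi$. Put $\Phi=e^1\wedge\dots\wedge e^m$. By \eqref{MC2} we have $de^i=\pa_l\varphi^i{}_{\bar j}\,e^l\wedge d\overline z^j$. Using $\beta=0$ and $e^i\wedge\Phi=0$, we get
\begin{equation}\label{dPhi}
d\Phi=-\pa_i\varphi^i{}_{\bar j}\,d\overline z^j\wedge\Phi=\phi_i\varphi^i{}_{\bar j}\,d\overline z^j\wedge\Phi=-\pa\phi\wedge\Phi,
\end{equation}
where $\pa$ refers to the original complex structure.

Consider the volume form $\nu=\det(1-\varphi\overline\varphi)\,e^f\omega^m$. Locally it is a constant multiple of $e^\phi\,\Phi\wedge\overline\Phi$. So it defines a Hermitian metric on the canonical bundle of $M_\varphi$ with $|\Phi|^2=e^{-\phi}$, up to a constant factor. The connection $\nabla\Phi=-\pa\phi\otimes\Phi$ is unitary for this metric. By \eqref{dPhi}, its $(0,1)$-part on $M_\varphi$ is $\bp_\varphi$. Hence it is the Chern connection, and its curvature form is
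$$\ii\,d(-\pa\phi)=\ddb\phi=-\lambda\omega .$$
In other words the Ricci form of $\nu$ on $M_\varphi$ is $\lambda\omega$. The Ricci form of $\omega^m$ is obtained from it by adding $\ii\,\pa_\varphi\bp_\varphi\log(\nu/\omega^m)$, which gives \eqref{Ricci}.
\end{proof}

\begin{remark}\label{sharp}
By \eqref{b1}, $\omega$ can be a K\"ahler form on $M_\varphi$ only if $\|\varphi\|_\infty<1$. For $m=2$, Theorem \ref{ThmB} therefore describes exactly the solutions in the Kuranishi gauge for which $\omega$ is K\"ahler.

For $\lambda=-1$ and any $m$, let $M$ be a product of compact hyperbolic Riemann surfaces. Let $\varphi$ be the pull-back of a harmonic Beltrami differential from one factor. Every multiple of $\varphi$ satisfies \eqref{MC} and the gauge condition, and has rank at most one. The conclusion of Theorem \ref{ThmB} fails once $\sup|\varphi|=1$, so the constant $1$ cannot be increased. For Fano manifolds with $m\ge3$ we do not know whether $\|\varphi\|_\infty<1$ suffices.
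\end{remark}

\end{document}
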